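\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\rk}{rk}

\title{Forbidden induced subposets of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $P$ be a poset of height $h$, and let $w$ be the width of the grid $[k]^{n}$, where $n>2|P|$. Tomon proved that a family in $[k]^{n}$ with no induced copy of $P$ has at most $|P|^{c_{h}}w$ elements, where $c_{h}=2^{O(h\log h)}$. We give a short proof of this theorem, whose main step is to merge two neighbouring slices of a smallest counterexample.

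The proof gives the stronger bound $2^{O(h)}|P|^{3/2}w$. In the Boolean lattice it removes the restriction on the height altogether: for every poset $P$, a family in $2^{[n]}$ with no induced copy of $P$ has at most $40|P|^{4}\binom{n}{\lfloor n/2\rfloor}$ elements.
\end{abstract}

\section{Introduction}

We begin with the notation. All posets are finite and non-empty. The \emph{height} and the \emph{width} of a poset are the maximum sizes of a chain and of an antichain in it, respectively. A subset $\F$ of a poset contains an \emph{induced copy} of $P$ if there are elements $\x_{v}\in\F$, $v\in P$, such that $\x_{u}\leq \x_{v}$ exactly when $u\leq_{P}v$. (Such elements are necessarily distinct.) Otherwise, $\F$ is \emph{(induced $P$)-free}.

A \emph{$d$-dimensional grid} is a product of $d$ non-empty chains, ordered coordinatewise. We identify it with $[k_{1}]\times\dots\times[k_{d}]$ and call $k_{1},\dots,k_{d}$ its \emph{sides}; sides equal to $1$ are allowed. The Boolean lattice $2^{[n]}$ is the grid $[2]^{n}$, and its width is $\binom{n}{\lfloor n/2\rfloor}$ by Sperner's theorem \cite{S}. We write $\La^{\#}(n,P)$ for the maximum size of an (induced $P$)-free family in $2^{[n]}$.

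Katona, and Lu and Milans \cite{LM}, conjectured that $\La^{\#}(n,P)\leq C_{P}\binom{n}{\lfloor n/2\rfloor}$ for some constant $C_{P}$. For posets of height $2$, this was shown in \cite{LM} with $C_{P}=O(|P|)$. Methuku and P\'{a}lv\"{o}lgyi \cite{MP} proved the conjecture, M\'{e}roueh \cite{M} strengthened their result to a bound on the Lubell mass, and Tomon \cite{T2} extended it to grids. In general, these three proofs give constants that are at least exponential in $|P|$. A polynomial bound is known when the height is fixed.

\begin{theorem}\label{tomon}(Tomon \cite{T3})
For every $h$ there is a constant $c_{h}$ with the following property. If $P$ has height $h$, $k\geq 1$ and $n>2|P|$, then every (induced $P$)-free family $\F\subset[k]^{n}$ satisfies
$$|\F|\leq |P|^{c_{h}}w,$$
where $w$ is the width of $[k]^{n}$.
\end{theorem}

The proof in \cite{T3} gives $c_{h}=2^{O(h\log h)}$. It consists of a reduction to grids of fixed dimension, and a much longer argument for such grids. For $k=2$, other forms of the reduction were found by Sudakov, Tomon and Wagner \cite{STW} and by Gerbner, Nagy, Patk\'{o}s and Vizer \cite{GNPV}, but we are not aware of another proof of the bound in fixed dimension.

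\subsection{Our results}

The purpose of this paper is to give a short proof of Theorem \ref{tomon}, in which both parts are simplified. What we prove is the following stronger statement.

\begin{theorem}\label{mainthm}
Let $P$ be a poset of size $p$ and height $h$, and put $s=\min\{2h,p\}$. Let $k,n$ be positive integers, let $w$ be the width of $[k]^{n}$, and let $\F\subset[k]^{n}$ be (induced $P$)-free.
\begin{enumerate}
\item[(i)] If $n\geq 2p$, then $|\F|\leq 7h\cdot 81^{h}\,p^{3/2}w$.
\item[(ii)] If $n\geq sp$, then $|\F|\leq 40s^{5/2}p^{3/2}w$.
\end{enumerate}
\end{theorem}

Part (i) implies Theorem \ref{tomon} with $c_{h}=10h+2$. Indeed, $\F$ is empty if $p=1$, and $7h\cdot81^{h}\leq 2^{10h}\leq p^{10h}$ otherwise. Part (ii) comes from the same argument with a different choice of one parameter. It shows that $C_{P}$ need never be exponential in $|P|$, a possibility left open in \cite{T2}.

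\begin{corollary}\label{boolean}
For every poset $P$ and every positive integer $n$,
$$\La^{\#}(n,P)\leq 40|P|^{4}\binom{n}{\lfloor n/2\rfloor}.$$
\end{corollary}

Whether $C_{P}$ can be taken linear in $|P|$, a question mentioned in \cite{T3}, is not settled here.

\subsection{Matrix patterns and minors}

No result of this subsection is needed later, but our main lemma has its roots here. A family in a grid can be viewed as a multidimensional $0$--$1$ matrix. Replacing consecutive slices of such a matrix by their union is a basic step in the theorems of Marcus and Tardos \cite{MT} and of Klazar and Marcus \cite{KM} on permutation patterns. It is also the operation behind the \emph{interval minors} of Fox \cite{Fox}, which were studied in higher dimensions by Geneson and Tian \cite{GT}. The proofs in \cite{MT,KM}, like the one in \cite{T3}, contract whole blocks and sort the blocks into types.

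We contract just one pair of slices, in the manner of Mader's argument \cite{Ma} for complete minors in graphs. There, one takes a minor-minimal graph of large average degree. Contracting an edge must destroy many edges, so adjacent vertices have many common neighbours. Mohar, Rafiey, Tayfeh-Rezaie and Wu \cite{MRTW} used a related observation for interval minors of bipartite graphs: in an extremal graph, consecutive vertices have a common neighbour. Our point is that in high dimension this reasoning forces consecutive slices to be nearly \emph{equal}.

\subsection{Overview of the proof}

We compare the size of a family with the number of axis-parallel lines of the grid containing it.

\begin{definition}
Let $G=[k_{1}]\times\dots\times[k_{d}]$. A \emph{line in direction $i$} is a subset of $G$ obtained by fixing every coordinate except the $i$-th. The number of lines, summed over all directions, is
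$$\ell(G)=\sum_{i=1}^{d}\frac{|G|}{k_{i}}.$$
\end{definition}

In Section \ref{sect:partition}, we cut $[k]^{n}$ into $d$-dimensional grids that have $O(d^{3/2}w)$ lines altogether. In Section \ref{sect:fixed}, we bound $|\F|/\ell(G)$ for (induced $P$)-free families $\F$ in any such grid $G$. Slice a smallest counterexample across its longest side. By minimality, neighbouring slices have a large intersection. Consequently, some $s$ consecutive slices have a large intersection as well, and we apply induction on the dimension to this intersection. Each point found there can be placed in any of the $s$ slices, so we have full control over the last coordinate.

Three ideas are taken from Tomon \cite{T2,T3}: partitioning $[k]^{n}$ into products of chains, asking for strict inequalities between coordinates so that copies survive when a contraction is undone, and spending one coordinate with $2h$ positions on each element of $P$. On the other hand, we do not need the partition into long chains from \cite{T}, as our bound applies to grids with arbitrary sides. Moreover, Lemma \ref{mainlemma} replaces the bound for complete multilevel posets, the bound for dense families, the intersection lemma and the multiscale analysis of blocks in \cite{T3}. The only result on posets that we quote is the classical symmetric chain decomposition of $[k]^{n}$.

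\section{Partitioning into grids}\label{sect:partition}

Write $w(k,n)$ for the width of $[k]^{n}$. A \emph{level} of $[k]^{n}$ is the antichain formed by the points with a given sum of coordinates. De Bruijn, Tengbergen and Kruyswijk \cite{BTK} proved that $[k]^{n}$ can be partitioned into as many chains as there are points in its largest level. Thus both numbers are equal to $w(k,n)$. The next estimate is standard (see \cite{A}), and we prove it only for completeness.

\begin{lemma}\label{estimate}
If $k\geq 2$ and $n\geq 1$, then
$$\frac{4k^{n-1}}{9\sqrt{n}}\leq w(k,n)\leq \frac{3k^{n-1}}{\sqrt{n}}.$$
\end{lemma}

\begin{proof}
Let $X$ be the sum of the coordinates of a uniformly random point of $[k]^{n}$. Its variance is less than $nk^{2}/12$, so by Chebyshev's inequality, $|X-\mathbb{E}X|<k\sqrt{n}/2$ with probability at least $2/3$. This event involves at most $k\sqrt{n}+1\leq 3k\sqrt{n}/2$ levels, which gives the lower bound.

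If $k$ is even, write the $i$-th coordinate as $a_{i}+b_{i}k/2$ with $a_{i}\in[k/2]$ and $b_{i}\in\{0,1\}$. Given $a_{2},\dots,a_{n}$, the value of $X$ determines both $a_{1}$ and $\sum b_{i}$. Hence each value has probability at most $\frac{2}{k}2^{-n}\binom{n}{\lfloor n/2\rfloor}\leq \frac{2}{k\sqrt{n}}$. If $k$ is odd, average over the subgrids obtained by deleting one value in each coordinate. This shows that an antichain has density at most $\frac{2}{(k-1)\sqrt{n}}\leq\frac{3}{k\sqrt{n}}$.
\end{proof}

\begin{lemma}\label{partition}
If $k\geq 2$ and $n\geq d\geq 1$, then $[k]^{n}$ has a partition into $d$-dimensional grids $G_{1},\dots,G_{r}$ such that
$$\sum_{j=1}^{r}\ell(G_{j})\leq 10d^{3/2}w(k,n).$$
\end{lemma}

\begin{proof}
Write $[k]^{n}=[k]^{n_{1}}\times\dots\times[k]^{n_{d}}$, where $n_{i}\geq\lfloor n/d\rfloor\geq n/(2d)$. Partition the $i$-th factor into $w(k,n_{i})$ chains, and let $G_{1},\dots,G_{r}$ be all products of one chain from each factor. A line in direction $i$ of one of these grids is specified by a chain of the $i$-th factor and a point of each other factor. Therefore, by Lemma \ref{estimate},
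\[\sum_{j=1}^{r}\ell(G_{j})=\sum_{i=1}^{d}w(k,n_{i})k^{n-n_{i}}\leq 3dk^{n-1}\sqrt{\frac{2d}{n}}\leq 10d^{3/2}w(k,n).\qedhere\]
\end{proof}

\section{Bounds in fixed dimension}\label{sect:fixed}

Throughout this section, $P$ is a poset of size $p\geq 2$ and height $h$, and $s=\min\{2h,p\}$. Note that $s\geq 2$ and $s\geq h$. We prove the following bound.

\begin{theorem}\label{fixedthm}
Let $G$ be a $d$-dimensional grid, where $d\geq p+s$. Every (induced $P$)-free family $\F\subset G$ satisfies $|\F|\leq C\ell(G)$, where
$$C=(s-1)\prod_{j=d-p+1}^{d}\frac{j-1}{j-s}.$$
\end{theorem}

The copy of $P$ will be built one coordinate at a time, and the order required in each coordinate will be described by a function on $P$.

\begin{definition}
Let $f_{1},\dots,f_{d}:P\rightarrow\mathbb{Z}$. A family $\F$ in a $d$-dimensional grid \emph{realizes} $(f_{1},\dots,f_{d})$ if there are points $\x_{v}\in\F$, $v\in P$, not necessarily distinct, and a permutation $\sigma$ of $[d]$ such that for all $u,v\in P$ and $i\in[d]$,
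$$f_{i}(u)<f_{i}(v)\quad\mbox{implies}\quad \x_{u}(\sigma(i))<\x_{v}(\sigma(i)).$$
\end{definition}

Thanks to $\sigma$, this property is unaffected by permuting the coordinates of the grid.

\subsection{Adding a coordinate}

\begin{lemma}\label{mainlemma}
Let $d>s$ and $c\geq s-1$, and let $f_{1},\dots,f_{d}:P\rightarrow\mathbb{Z}$, where $f_{d}$ takes at most $s$ values. Suppose that in every $(d-1)$-dimensional grid $G'$, all families of size more than $c\,\ell(G')$ realize $(f_{1},\dots,f_{d-1})$. Then in every $d$-dimensional grid $G$, all families of size more than $c\,\frac{d-1}{d-s}\,\ell(G)$ realize $(f_{1},\dots,f_{d})$.
\end{lemma}

\begin{proof}
Take a counterexample $\F\subset G$ with $|G|$ as small as possible, and set
$$\rho=\frac{|\F|}{\ell(G)}>c\,\frac{d-1}{d-s}\geq s-1.$$
After permuting the coordinates, we may write $G=G'\times[k]$, where $k$ is the longest side of $G$. Put $L=\ell(G')$ and $N=|G'|$, so that $\ell(G)=kL+N$. We have
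\begin{equation}\label{sides}
(d-1)N\leq kL\qquad\mbox{and}\qquad (s-1)L\leq N.
\end{equation}
The first inequality holds because no side of $G'$ exceeds $k$, and the second because $\rho kL\leq|\F|\leq kN$.

For $j\in[k]$, let $\F_{j}=\{\y\in G':(\y,j)\in\F\}$ be the $j$-th slice of $\F$. Given $j<k$, consider the family $\F^{*}\subset G'\times[k-1]$ whose slices are
$$\F_{1},\dots,\F_{j-1},\ \F_{j}\cup\F_{j+1},\ \F_{j+2},\dots,\F_{k}.$$
If points of $\F^{*}$ are replaced with arbitrary preimages in $\F$, then all strict inequalities between their coordinates are preserved. So $\F^{*}$ does not realize $(f_{1},\dots,f_{d})$ either. Its grid has $\ell(G)-L$ lines, so minimality gives $|\F^{*}|\leq\rho(\ell(G)-L)$. Hence
\begin{equation}\label{overlap}
|\F_{j}\cap\F_{j+1}|=|\F|-|\F^{*}|\geq\rho L.
\end{equation}

Partition $\F$ into \emph{runs}, that is, maximal subsets of the form $\{\y\}\times I$ with $I$ an interval. A run of $t$ points contains $t-1$ pairs of consecutive points, so by (\ref{overlap}) the number of runs is
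$$R=|\F|-\sum_{j=1}^{k-1}|\F_{j}\cap\F_{j+1}|\leq\rho(kL+N)-\rho(k-1)L=\rho(L+N).$$
Delete the top $s-1$ points of every run (the whole run, if it is shorter), and let $\HH$ be the remaining family. Using both parts of (\ref{sides}), we get
\begin{align*}
|\HH|\geq|\F|-(s-1)R&\geq\rho\bigl(kL+N-(s-1)L-(s-1)N\bigr)\\
&\geq\rho\bigl(kL-(s-1)N\bigr)\geq\rho\,\frac{d-s}{d-1}\,kL>ckL.
\end{align*}

Thus some slice $\HH_{j}\subset G'$ of $\HH$ has more than $cL$ elements, and so it realizes $(f_{1},\dots,f_{d-1})$, say with the points $\y_{v}$, $v\in P$. By the definition of $\HH$, each of $(\y_{v},j),\dots,(\y_{v},j+s-1)$ is in $\F$. Let $t_{v}\in\{0,\dots,s-1\}$ be the number of distinct values of $f_{d}$ that are smaller than $f_{d}(v)$. The points $(\y_{v},j+t_{v})$ show that $\F$ realizes $(f_{1},\dots,f_{d})$, a contradiction.
\end{proof}

\subsection{Finding $P$}

\begin{proof}[Proof of Theorem \ref{fixedthm}]
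Let $z_{1},\dots,z_{p}$ be the elements of $P$, and let $\rk(v)\in[h]$ be the maximum size of a chain whose largest element is $v$. Put $q=d-p\geq s$, let $f_{1}=\dots=f_{q}=\rk$, and for $i\in[p]$ let
$$f_{q+i}(v)=\begin{cases}\rk(v)+h&\mbox{if } z_{i}\leq_{P}v,\\ \rk(v)&\mbox{otherwise.}\end{cases}$$
Each of these functions takes at most $\min\{2h,p\}=s$ values.

Points $\x_{v}$ that realize $(f_{1},\dots,f_{d})$ form an induced copy of $P$. Indeed, if $u<_{P}v$, then $f_{i}(u)<f_{i}(v)$ for all $i\in[d]$, so $\x_{u}<\x_{v}$. If $u\not\leq_{P}v$, say $u=z_{i}$, then $f_{q+i}(v)\leq h<f_{q+i}(u)$, so $\x_{u}\not\leq\x_{v}$.

Now let $G_{0}$ be any $q$-dimensional grid, and partition it into \emph{diagonals}, that is, maximal arithmetic progressions with difference $(1,\dots,1)$. The first point of a diagonal has a coordinate equal to $1$, so there are at most $\ell(G_{0})$ diagonals. Hence a family of more than $(s-1)\ell(G_{0})$ points has at least $s\geq h$ points on one diagonal. Sending $v$ to the $\rk(v)$-th smallest of them shows that the family realizes $(f_{1},\dots,f_{q})$.

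Starting from $c=s-1$, apply Lemma \ref{mainlemma} in dimensions $q+1,\dots,d$. We find that every family of more than $C\ell(G)$ points of $G$ realizes $(f_{1},\dots,f_{d})$, and so contains an induced copy of $P$.
\end{proof}

It remains to choose $d$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The cases $p=1$ and $k=1$ are trivial, so let $p,k\geq 2$. If $p+s\leq d\leq n$, then applying Theorem \ref{fixedthm} in each grid of Lemma \ref{partition} gives
$$|\F|\leq 10d^{3/2}s\,\Pi\,w,\qquad\mbox{where}\quad \Pi=\prod_{j=d-p+1}^{d}\frac{j-1}{j-s}=\binom{d-1}{s-1}\Big/\binom{d-p-1}{s-1}.$$

For (i), take $d=2p$. The inequalities $(a/b)^{b}\leq\binom{a}{b}\leq(ea/b)^{b}$ give $\Pi\leq\bigl(e\,\frac{2p-1}{p-1}\bigr)^{s-1}\leq 9^{2h-1}$. Therefore $|\F|\leq 10(2p)^{3/2}\cdot 2h\cdot 9^{2h-1}w\leq 7h\cdot 81^{h}p^{3/2}w$.

For (ii), take $d=sp$. Every $j$ in the product satisfies $j-s\geq(s-1)(p-1)$, so $\Pi\leq\bigl(1+\frac{1}{p-1}\bigr)^{p}\leq 4$. Therefore $|\F|\leq 40s^{5/2}p^{3/2}w$.
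\end{proof}

\begin{proof}[Proof of Corollary \ref{boolean}]
If $n\geq |P|^{2}$, use Theorem \ref{mainthm}(ii) with $k=2$, noting that $s\leq |P|$. Otherwise, $2^{n}\leq(n+1)\binom{n}{\lfloor n/2\rfloor}\leq |P|^{2}\binom{n}{\lfloor n/2\rfloor}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
I. Anderson,
\emph{Combinatorics of Finite Sets,}
Oxford University Press, 1987.

\bibitem{BTK}
N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk,
\emph{On the set of divisors of a number,}
Nieuw Arch. Wiskunde (2) 23 (1951): 191--193.

\bibitem{Fox}
J. Fox,
\emph{Stanley--Wilf limits are typically exponential,}
arXiv:1310.8378.

\bibitem{GT}
J. T. Geneson, P. M. Tian,
\emph{Extremal functions of forbidden multidimensional matrices,}
arXiv:1506.03874.

\bibitem{GNPV}
D. Gerbner, D. T. Nagy, B. Patk\'{o}s, M. Vizer,
\emph{Forbidden subposet problems in the grid,}
arXiv:2102.08297.

\bibitem{KM}
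M. Klazar, A. Marcus,
\emph{Extensions of the linear bound in the F\"{u}redi--Hajnal conjecture,}
Adv. in Appl. Math. 38 (2007): 258--266.

\bibitem{LM}
L. Lu, K. G. Milans,
\emph{Set families with forbidden subposets,}
J. Combin. Theory Ser. A 136 (2015): 126--142.

\bibitem{Ma}
W. Mader,
\emph{Homomorphieeigenschaften und mittlere Kantendichte von Graphen,}
Math. Ann. 174 (1967): 265--268.

\bibitem{MT}
A. Marcus, G. Tardos,
\emph{Excluded permutation matrices and the Stanley--Wilf conjecture,}
J. Combin. Theory Ser. A 107 (2004): 153--160.

\bibitem{M}
A. M\'{e}roueh,
\emph{Lubell mass and induced partially ordered sets,}
arXiv:1506.07056.

\bibitem{MP}
A. Methuku, D. P\'{a}lv\"{o}lgyi,
\emph{Forbidden hypermatrices imply general bounds on induced forbidden subposet problems,}
Combin. Probab. Comput. 26 (2017): 593--602.

\bibitem{MRTW}
B. Mohar, A. Rafiey, B. Tayfeh-Rezaie, H. Wu,
\emph{Interval minors of complete bipartite graphs,}
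arXiv:1408.1155.

\bibitem{S}
E. Sperner,
\emph{Ein Satz \"{u}ber Untermengen einer endlichen Menge,}
Math. Z. 27 (1928): 544--548.

\bibitem{STW}
B. Sudakov, I. Tomon, A. Zs. Wagner,
\emph{Uniform chain decompositions and applications,}
arXiv:1911.09533.

\bibitem{T}
I. Tomon,
\emph{On a conjecture of F\"{u}redi,}
European J. Combin. 49 (2015): 1--12.

\bibitem{T2}
I. Tomon,
\emph{Forbidden induced subposets in the grid,}
arXiv:1705.09551.

\bibitem{T3}
I. Tomon,
\emph{Forbidden induced subposets of given height,}
arXiv:1708.07711.

\end{thebibliography}
\end{document}
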